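\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{eqnarray}}
\newcommand{\ee}{\end{eqnarray}}

\begin{document}

\begin{center}
{\bf \large EVAPORATION, ACCRETION AND THE ABUNDANCE OF\\ COMPACT COSMOLOGICAL ANTIMATTER.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Two new bounds on the fraction $f$ of dark matter in primordial antimatter
objects are derived. Bodies of antihydrogen and antihelium lighter than
$2.8\cdot10^{27}$ g are shown to evaporate in the cosmic radiation, which gives
$f<4\cdot10^{-8}(M/10^{22}\,{\rm g})$ at asteroid masses. Accretion on antistars
in the dark ages gives $f<8\cdot10^{-4}(M_\odot/M)$ for $M=(0.3-10)M_\odot$.
Together with microlensing this leaves compact antimatter at most about a tenth
of the mass of the known baryons, for any mass spectrum.
\end{abstract}

\section{Introduction}

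Ever since the discovery of antiparticles it has been asked whether some celestial
bodies are built of them. For gas and for whole galaxies gamma-ray astronomy
has answered in the negative~\cite{steigman,CdRG}. Dolgov and Silk~\cite{ad-js}
found a way around this answer. In their version of the Affleck-Dine mechanism
antimatter is born in small dense bubbles, which meet ordinary matter only at
their surface.

The consequences were worked out in refs.~\cite{cb-ad,ad-mk-nk} and summarized in
Dolgov's lectures~\cite{lectures}. Their main conclusion is that compact
anti-objects, from $10^{15}$ g to stellar masses, survive the early universe,
release a negligible energy there, and may outweigh the observed baryons.
Abundant antimatter in the Galactic halo was again found admissible in
ref.~\cite{BDP}, and the scenario is still discussed~\cite{ad-26}.

Here we examine two processes which were left out of those estimates. First, a
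light body is boiled away by the radiation around it. Second, a heavy body
captures gas by gravity, and at redshift $z\sim600$ this can raise the
annihilation rate by nine orders of magnitude. The resulting bounds are stronger
than all those known to us for primordial anti-objects.

Both calculations borrow from earlier work. The destruction of baryon
inhomogeneities by photon heat transport was studied by Jedamzik and
Fuller~\cite{JF}, and the stationary evaporation of a cloud in a hot conducting
medium by Cowie and McKee~\cite{CM}. What we add is a lower bound on the mass loss
of a condensed body in the cosmic radiation, and the limit on antimatter which
follows from it. The accretion argument is adapted from the one used for
primordial black holes (PBH)~\cite{ROM,AK}. The effect of antimatter on
recombination has been considered for clouds~\cite{NC,poulin} and for compact
bodies with the geometric cross-section~\cite{SSS}, see also ref.~\cite{CGL}, but
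to our knowledge not with gravitational capture.

The existing limits are collected in sec.~\ref{s-data}, and our assumptions are
listed in sec.~\ref{s-obj}. Evaporation is treated in sec.~\ref{s-evap} and
accretion in sec.~\ref{s-accr}. In sec.~\ref{s-gal} the results are applied to the
Galaxy and compared with the earlier ones. Sec.~\ref{s-concl} is a summary.

\section{Observational limits \label{s-data}}

We measure the mass density of anti-objects by its ratio $f$ to that of dark
matter and write $m=M/M_\odot$. Since $\Omega_b/\Omega_c=0.186$~\cite{planck},
antimatter would outweigh the known baryons for $f>0.186$. The best present
limits are the following.

1. {\it Gamma-ray sources.} The limit on the ratio of antistars to stars in
ref.~\cite{lectures}, $N_{\bar S}/N_S\le10^{-6}/W$, relies on a stellar wind of
$W$ times the solar strength and disappears for dead stars. From the Fermi catalog
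Dupourqu\'e, Tibaldo and von Ballmoos~\cite{DTB} found $N_{\bar S}/N_S<2.5\cdot10^{-6}$
for antistars moving like the disk stars. For the fast primordial population in
the halo, which is our subject, they obtained only
\be
N_{\bar S}/N_S<0.2\quad(m=1),\qquad N_{\bar S}/N_S<1.6\cdot10^{-4}\quad(m=10).
\label{fermi}
\ee

2. {\it Microlensing.} Two OGLE surveys give $f<0.01$ for
$1.4\cdot10^{-8}<m<0.013$~\cite{ogle-hc} and for $1.8\cdot10^{-4}<m<6.3$~\cite{ogle}.
In particular $f<5.5\cdot10^{-3}$ at $m=1$, while $f<0.012$ at $m=10$. Observations of
M31~\cite{hsc} reach smaller masses, but not much below $10^{22}$ g.

3. {\it Surface annihilation at recombination.} For bodies with geometric
cross-section $A$ the anisotropy of the cosmic microwave background (CMB)
requires~\cite{SSS}
\be
f\,A/M<2\cdot10^{-10}\ {\rm cm^2/g},
\label{sss}
\ee
where we have restored the factor $f$. For densities of $0.1-3$ g/cm$^3$ this means
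$f<(0.8-7)\cdot10^{-3}(M/10^{22}\,{\rm g})^{1/3}$.

\section{Primordial anti-objects \label{s-obj}}

We need neither the potential of the Affleck-Dine field nor the log-normal mass
spectrum which it generates. Only the following properties of the objects are used.

1. They consist of antinuclei and positrons. Black holes and antiquark nuggets are
not considered.

2. Each one descends from a separate bubble which already existed when the cosmic
temperature was $2\cdot10^6$ K. Being surrounded by matter, it can lose mass but
cannot gain it.

3. They move as cold dark matter does.

4. They are made mostly of antihelium and antihydrogen, as expected in
ref.~\cite{BDP}. This is needed only in sec.~\ref{s-evap}.

5. They do not keep the ambient gas away by a wind, a magnetosphere or a nearly
Eddington luminosity. This is needed only in sec.~\ref{s-accr}. Unimpeded
accretion also underlies eq.~(\ref{fermi}).

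\section{Evaporation of light anti-objects \label{s-evap}}

Consider the period when the radiation temperature $T_\gamma$ dropped from
$2\cdot10^6$ K to $10^6$ K. Since $t=1.77\cdot10^8\,{\rm s}\,(10^6\,{\rm K}/T_\gamma)^2$, it lasted
\be
\Delta t=1.33\cdot10^8\ {\rm s}.
\label{dt}
\ee
The ambient pressure was $P=aT_\gamma^4/3\ge2.5\cdot10^9$ dyn/cm$^2$. The ambient
baryons add only about $10^{-9}P$ and are neglected. We denote
\be
q=\frac{kT_\gamma}{\mu m_p}\ge6\cdot10^{13}\ {\rm cm^2/s^2},\qquad\theta=\frac{T}{T_\gamma},
\ee
where $T$ is the local temperature and $1/2\le\mu\le4/3$ is the molecular weight of
the ionized antimatter. For a body with $M\le2.8\cdot10^{27}$ g three
simplifications hold.

1. Its density is below $\rho_m=3$ g/cm$^3$. Indeed, the pressure inside is at most
about $5\cdot10^{11}$ dyn/cm$^2$, at which helium has a density near
1.6 g/cm$^3$~\cite{helium}. We define $R$ by $M=4\pi\rho_mR^3/3$, so that $R$ is a
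lower bound on the true radius.

2. Gravity cannot retain the vapor, because $GM/R\lesssim5\cdot10^{-3}q$.

3. Where $\theta\ge2/3$ the vapor is a fully ionized ideal gas. Its Thomson opacity
is at most 0.4 cm$^2$/g, and the free-free opacity is below 0.01 cm$^2$/g at gas
pressures up to $P$. We use the upper value $\kappa=0.5$ cm$^2$/g. The ionization
energy per unit mass is $i\le0.31q$, the maximum corresponding to helium
(79 eV per three particles) at $10^6$ K. Nothing will be assumed about the opacity
of the colder layers.

\medskip
I. {\it Rate of mass loss.} Let $P_g$ and $P_r=\theta^4P$ be the pressures of gas and
radiation, and $F$ the radiative flux in the frame of the gas. In the hot layer the
enthalpy per unit mass, counted from cold neutral matter, is
\be
w=\frac{4P_r+5P_g/2}{\rho}+i,\qquad P_g=\rho q\theta.
\label{w}
\ee
The vapor spreads against the photon drag with the diffusion coefficient
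$D=q\tau_d$, where $\tau_d=c/(4\kappa P)$. The relaxation time $R^2/D\lesssim10^4$ s is
much shorter than $\Delta t$, so the flow is stationary. For a spherical outflow
with $j=\rho v=\dot M/4\pi r^2$ the equations of radiative transfer, energy and
momentum are
\be
&&\frac{dP_r}{dr}=-\frac{\kappa\rho F}{c},\qquad -F\le j\left(w+\frac{v^2}{2}\right),
\label{energy}\\
&&\frac{d\Pi}{dr}=-\frac{2jv}{r},\qquad\Pi=P_g+P_r+jv.
\label{momentum}
\ee
The second relation in (\ref{energy}) is an equality for a cold body. Any internal
heat only reduces the required inward flux. Eq.~(\ref{momentum}) holds across
shocks as well.

Let $v_m$ be the largest velocity in the flow. Integrating eq.~(\ref{momentum})
from infinity, where $\Pi=P$, we find $\Pi\le P+jv_m$. For $\theta\ge2/3$ we have
$\rho i<P_g/2$, and so $\rho w+\rho v^2/2\le4\Pi$. Therefore
\be
\frac{dP_r}{dr}\le\frac{4\kappa j}{c}\,(P+jv_m).
\ee
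We integrate from the radius $r_1\ge R$ where $\theta=2/3$ to infinity. On this way
$P_r$ rises by $65P/81>0.8P$, so that
\be
0.8P\le\frac{\kappa\dot M}{\pi c}\left(\frac PR+\frac{\dot Mv_m}{12\pi R^3}\right).
\ee
At least one of the two terms must reach $0.4P$. Hence
\be
\dot M\ge\min\left\{1.25\,\frac{cR}{\kappa},\
\left(\frac{47\,cPR^3}{\kappa v_m}\right)^{1/2}\right\}.
\label{mdot}
\ee
The first rate does not depend on the temperature.

To bound $v_m$, note that the inward flux only decelerates the gas. While the gas
accelerates, $v\,dv\le-q\,d\ln P_g$, so a velocity of $10\sqrt q$ would require
$P_g$ to drop by the factor $e^{50}$. But $P_g\propto\theta/(r^2v)$, and the drag ends
the acceleration at $r\sim\sqrt q\,\tau_d\lesssim10^8$ cm. For $R>10^4$ cm, which
covers all masses above $10^{15}$ g with a margin, the drop is at most about
$10^{10}$. Thus $v_m<10\sqrt q$, and throughout the period the second rate in
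eq.~(\ref{mdot}) exceeds $7\cdot10^6(R/{\rm cm})^{3/2}$ g/s.

\medskip
II. {\it Moving and non-spherical bodies.} A body may drift through the radiation
at some 30 km/s. This matters only if the outflow is slower than the drift. In that
case all velocities are below the sound speed, which is at least 100 km/s, and the
total pressure is uniform. We show that practically the same rate then holds for
any shape and any flow pattern.

On time scales shorter than the Hubble time $P$ is constant, and the energy equation is
$\rho\,dw/dt=-\nabla\cdot{\bf F}$, with the derivative taken along the flow.
Introduce
\be
{\cal M}=\int\rho\,g(w)\,dV,\qquad g=\frac{w_0}{w_0+w},\qquad w_0=\frac{3q}{2}-i\ge1.19q.
\ee
Cold matter enters with the weight one and dilute vapor with a vanishing weight.
The envelope contributes of order $R^3P/q\ll M$, so ${\cal M}$ is in effect the mass
of the body. Integration by parts gives
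\be
\frac{d{\cal M}}{dt}=\int g''(w)\,{\bf F}\cdot\nabla w\,dV.
\ee
Heat flows from hot to cold and $g''>0$, so the integrand is nowhere positive. We
keep only the region $\theta>2/3$. There, with $x=P_g/P=1-\theta^4$,
\be
w=q\theta\left(\frac4x-\frac32\right)+i,\qquad{\bf F}=\frac{cq\theta}{\kappa x}\,\nabla x.
\ee
It follows that $w_0+w\le4q/x$ and $-dw/dx\ge4q\theta/x^2$, whence
\be
-g''\,{\bf F}\cdot\nabla w\ge\frac{w_0c}{8q\kappa}\,\theta^2|\nabla x|^2
=\frac{2w_0c}{25q\kappa}\,|\nabla\theta^5|^2.
\ee
The function $1-\theta^5$ vanishes at infinity and equals $211/243$ on a surface
which encloses the body. Among all conductors of a given volume the ball has the
least capacity~\cite{PS}. So $\int|\nabla\theta^5|^2dV\ge4\pi R\,(211/243)^2$, and
\be
-\frac{d{\cal M}}{dt}\ge0.9\,\frac{cR}{\kappa}.
\label{general}
\ee
From now on we replace 1.25 in eq.~(\ref{mdot}) by this smaller coefficient.

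\medskip
III. {\it The minimal surviving mass.} The first rate in eq.~(\ref{mdot}) is the
smaller one for $R>6\cdot10^7$ cm. Below this radius the second rate destroys the
body within $2\cdot10^6$ s. (At $R<10^7$ cm the vapor becomes denser and its opacity
may exceed the adopted value. The remaining life-time is then only about $10^5$ s
and scales as $\kappa^{1/2}$, so this is immaterial.) With $dM=4\pi\rho_mR^2dR$ the
total life-time is
\be
\tau\le\frac{7\kappa\rho_mR^2}{c}+2\cdot10^6\ {\rm s}.
\ee
For $R\le6.06\cdot10^8$ cm this is shorter than $\Delta t$. Thus no body survives
unless at $T_\gamma=2\cdot10^6$ K its mass exceeded
\be
M_{ev}=2.8\cdot10^{27}\ {\rm g},
\label{Mev}
\ee
about half the mass of the Earth. The true threshold is higher, since evaporation
goes on below $10^6$ K.

\medskip
IV. {\it Abundance of the remnants.} A light object can still exist as the remnant
of a heavier one. Each remnant of mass below $M$ has then shed at least $M_{ev}-M$
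of antimatter after $z=7.3\cdot10^5$. This vapor has two possible fates.

It may annihilate before recombination. Half of the annihilation energy goes to
neutrinos, a third to photons and a sixth to $e^\pm$~\cite{steigman}. If the
annihilated antimatter makes a fraction $f_{ann}$ of dark matter, the CMB receives
\be
\frac{\Delta\rho_\gamma}{\rho_\gamma}=\frac{4.9\cdot10^3}{1+z}\,f_{ann}\ge6.6\cdot10^{-3}f_{ann}.
\ee
At these redshifts the energy is not thermalized, and the CMB spectrum allows at
most $6\cdot10^{-5}$~\cite{firas,KS}. Hence $f_{ann}<0.01$.

Or it may last until recombination. By then it has spread over
$\sqrt{Dt}>10^{15}$ cm, and $A/M>10^{-3}$ cm$^2$/g even for a solar mass of vapor.
Eq.~(\ref{sss}) limits this part to about $2\cdot10^{-7}$, which is negligible.

So all the shed antimatter makes less than 1\% of dark matter. For the objects
lighter than any $M<M_{ev}$ we obtain our first bound:
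\be
f(<M)<0.01\,\frac{M}{M_{ev}-M}\ \approx\ 4\cdot10^{-8}\,\frac{M}{10^{22}\,{\rm g}},
\label{bound1}
\ee
where the last form holds for $M\ll M_{ev}$.

\section{Accretion on antistars in the dark ages \label{s-accr}}

I. {\it Capture rate.} A mass moving with velocity $v$ through gas of density
$\rho_b$ and sound speed $c_s$ accretes at the Bondi-Hoyle-Lyttleton rate. We use the
standard interpolation formula, calibrated on hydrodynamical simulations~\cite{ruffert}:
\be
\dot M_a=4\pi G^2M^2\rho_b\,\frac{(\lambda^2c_s^2+v^2)^{1/2}}{(c_s^2+v^2)^2}
\ \ge\ 4\pi G^2M^2\rho_b\,\frac{v}{(c_s^2+v^2)^2}.
\label{bondi}
\ee
By dropping $\lambda$ we remove the dependence on the adiabatic index.

The velocity of cold dark matter relative to baryons is Gaussian, with the rms value
$30\,\min[1,z/10^3]$ km/s~\cite{TH,AK}. It is more than ten times smaller than the
velocity of antistars in the Galactic halo assumed in refs.~\cite{BDP,DTB}. Since
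$\dot M_a\propto v^{-3}$, this is why the early universe is the better probe. Let
$\sigma$ be the dispersion of one component, $s=v^2/2\sigma^2$ and $b=c_s^2/2\sigma^2$. Then
\be
\left\langle\frac{v}{(c_s^2+v^2)^2}\right\rangle
=\frac{1}{\sqrt{2\pi}\,\sigma^3}\int_0^\infty\frac{s\,e^{-s}\,ds}{(s+b)^2}.
\ee
Thus $\langle\dot M_a\rangle\ge KM\rho_b$, where
\be
K=\frac{\sqrt{8\pi}\,G^2M}{\sigma^3}\left[(1+b)\,e^bE_1(b)-1\right]
\label{K}
\ee
and $E_1$ is the exponential integral.

The energy which affects the CMB anisotropy is injected at
$300\lesssim z\lesssim2000$, and we need the least value of $K$ in this range.
$K$ decreases with $c_s$, so we take the worst case, in which the antistar ionizes
the gas around it. Let photoionization supply the heat $\epsilon$ per recombination.
The balance with Compton cooling gives
\be
k(T-T_\gamma)=\alpha_Bn_p\,\epsilon\,\frac{m_ec}{4\sigma_TaT_\gamma^4},
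\ee
where $\alpha_B\approx2.6\cdot10^{-13}(T/10^4\,{\rm K})^{-0.76}$ cm$^3$/s and
$n_p=1.9\cdot10^{-7}(1+z)^3$ cm$^{-3}$. Even for $\epsilon=20$ eV the excess
temperature is only 2300, 1200 and 200 K at $z=300$, 600 and 2000.
So $T<5700$ K and $c_s<11.5$ km/s in the whole range.

At fixed $c_s$ the function $K$ is a convolution of two functions which are
log-concave in $\ln v$. It is therefore log-concave in $\ln\sigma$ and takes its
minimum at an end of the interval $\sigma=(5.2-17.3)$ km/s. For $c_s=11.5$ km/s the
square bracket in eq.~(\ref{K}) equals 0.064 and 0.740 at the two ends, which gives
$K/m=20$ and 6.3 cm$^3$g$^{-1}$s$^{-1}$. Hence
\be
K\ge6.3\,m\ \,{\rm cm^3\,g^{-1}s^{-1}}.
\label{Kmin}
\ee
At $z=600$ a solar mass object thus annihilates more than $10^{12}$ g/s on average.
With the radius $10^9$ cm adopted in ref.~\cite{lectures} the geometric rate would
be about 500 g/s.

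\medskip
II. {\it Range of validity.} The following order of magnitude checks show that
eq.~(\ref{bondi}) applies for $0.3\lesssim m\lesssim10$.

1. The gas is a fluid. With an atomic cross-section of $3\cdot10^{-15}$ cm$^2$ the
mean free path is $7\cdot10^{13}$ cm at $z=300$, while the accretion radius
$2GM/(v^2+c_s^2)$ is about $10^{15}m$ cm. Their ratio is smaller at earlier times and
far smaller in ionized gas.

2. Compton drag is weak. The time $GM/c_s^3$ is at most about $10^{-2}m\,\tau_d$.

3. Radiation pressure is weak. Even at rest $\dot M_a\lesssim10^{15}m^2$ g/s, so the
annihilation luminosity is below about $10^{-2}m$ of the Eddington one.

4. The annihilation products leave the accretion region. The photon mean free path
is of cosmological size. The ionization losses of $e^\pm$ give the inflowing gas
about $10^{11}m$ erg/g, less than the adopted $c_s^2=1.3\cdot10^{12}$ cm$^2$/s$^2$.

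5. No opaque blanket of matter builds up. An interface of matter and antimatter
consumes the mass flux $\sim\rho v_{th}(\sigma_{ann}/\sigma_{el})^{1/2}$, where $v_{th}$
is the thermal velocity and $\sigma_{el}/\sigma_{ann}\lesssim10^9$. The pressure
$\rho v_{th}^2$ equals the weight of the layer above it. So the column density of that
layer is $\sim(\sigma_{el}/\sigma_{ann})^{1/2}\dot M_av_{th}/4\pi GM\lesssim1$ g/cm$^2$,
much less than a radiation length.

\medskip
III. {\it Effect on the CMB.} Annihilation releases the power $2\dot M_ac^2$. Half of it
goes into photons and $e^\pm$ with energies of order 100 MeV, and we count only the
half of these which is emitted outward. The power injected per unit volume is
\be
Q\ge\frac12\,fK\rho_c\rho_bc^2,
\label{Q}
\ee
where $\rho_c$ is the dark matter density.

For constant $K$ this has the same form as the power from annihilating dark matter.
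For such a source Planck~\cite{planck} gives, at 95\% confidence,
\be
p_{ann}\equiv\frac{f_{\rm eff}\,Q}{\rho_c^2c^2}<3.2\cdot10^{-28}\ \frac{\rm cm^3}{\rm s\,GeV}
=1.8\cdot10^{-4}\ \frac{\rm cm^3}{\rm s\,g}.
\label{pann}
\ee
The efficiency $f_{\rm eff}$ accounts for the delayed and incomplete absorption. It was
calculated by Slatyer~\cite{slatyer} and is 0.4 or more for photons and $e^\pm$ at
these energies.

In our case $K$ varies with time and place. To first order the CMB signal is an
integral of the mean injected power with a positive weight, the absorption at
$z\approx600$ being the most important~\cite{slatyer}. So replacing $K$ by its
minimum (\ref{Kmin}) can only underestimate the signal, and
\be
p_{ann}\ge0.4\cdot\frac12\cdot0.186\cdot6.3\,fm=0.23\,fm\ \,{\rm cm^3\,s^{-1}g^{-1}}.
\ee
Comparison with eq.~(\ref{pann}) gives our second bound:
\be
f<8\cdot10^{-4}\,\frac{M_\odot}{M},\qquad0.3M_\odot\lesssim M\lesssim10M_\odot.
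\label{bound2}
\ee
For an extended spectrum it reads $\int m\,df<8\cdot10^{-4}$, with the integral over
the same range. A later loss of mass only strengthens it.

Eq.~(\ref{bound2}) is a recast of a published limit, not a new fit to the data. The
normalization of eq.~(\ref{bondi}) is uncertain by up to a factor of two. On the
other hand, at $z=600$ eq.~(\ref{K}) gives $K/m=23$ in ionized gas ($c_s=8.1$ km/s)
and 53 in neutral gas ($c_s=4.3$ km/s), four to eight times the value which we used.

If assumption 5 is violated by a wind of velocity $v_w$, annihilation does not stop.
To hold off the gas the wind must carry a momentum flux of order
$\dot M_a(v^2+c_s^2)^{1/2}$, and the wind itself annihilates. We estimate that in the
worst case the bound would be weaker by the factor $v_w/(v^2+c_s^2)^{1/2}$, which is
a few tens for $v_w\sim10^3$ km/s.

\section{Consequences for antimatter in the Galaxy \label{s-gal}}

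The new limits on $f$ are compared with the best earlier ones in the table.

\begin{center}
\begin{tabular}{cccc}
\hline
$M$ & earlier limit & source & this work\\
\hline
$10^{15}$ g & $4\cdot10^{-6}$ & eq.~(\ref{sss}), 0.1 g/cm$^3$ & $4\cdot10^{-15}$\\
$10^{22}$ g & $8\cdot10^{-4}$ & eq.~(\ref{sss}), 0.1 g/cm$^3$ & $4\cdot10^{-8}$\\
$M_\odot$ & $5.5\cdot10^{-3}$ & ref.~\cite{ogle} & $8\cdot10^{-4}$\\
$10M_\odot$ & $1.2\cdot10^{-2}$ & ref.~\cite{ogle} & $8\cdot10^{-5}$\\
\hline
\end{tabular}
\end{center}

To translate eq.~(\ref{bound2}) into a local abundance we take, as in
ref.~\cite{DTB}, a dark matter density of $0.0088M_\odot$/pc$^3$ and 0.15 stars per
pc$^3$. Then
\be
N_{\bar S}/N_S<5\cdot10^{-5}\,(M_\odot/M)^2.
\label{ratio}
\ee
This is 4000 times stronger than eq.~(\ref{fermi}) at $m=1$ and 300 times stronger
at $m=10$, and it holds for dead stars with $W=0$. The limits (\ref{fermi})
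correspond to the 14 antistar candidates in the Fermi catalog. In the same halo
model eq.~(\ref{ratio}) leaves fewer than 0.05 detectable sources on average, so that
population cannot account for the candidates.

We can now add up all masses. The OGLE sensitivity starts at
$1.4\cdot10^{-8}M_\odot=2.8\cdot10^{25}$ g. By eq.~(\ref{bound1}) all lighter objects
together give $f\lesssim10^{-4}$. The expected number of lensing events is linear in
the mass spectrum, so we apply the usual conversion to extended spectra~\cite{carr}:
each of the intervals $1.4\cdot10^{-8}<m<0.013$ and $0.013<m<6.3$ contains $f<0.01$.
A heavier primordial star cannot have lasted until today. Thus for any mass spectrum
\be
f_{tot}\lesssim0.02,\qquad\Omega_{\bar B}\lesssim0.11\,\Omega_b.
\label{total}
\ee
This sum is dominated by the microlensing limits, which depend on the modelling of
the halo and of the known lenses~\cite{MBP}. They would have to be relaxed about
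ninefold for antimatter to match the baryons. The bounds (\ref{bound1}) and
(\ref{bound2}) do not involve the Galaxy at all.

In the simplest version of the mechanism of ref.~\cite{ad-js} both signs of the
asymmetry are equally probable. Our bounds, multiplied by two, then apply to
the objects of matter and antimatter together. In that version the bubbles can make
a large part of dark matter only as black holes.

\section{Conclusion \label{s-concl}}

Compactness hides antimatter much less well than was thought. Light primordial
bodies evaporate during the first years of the universe, and their remnants obey
eq.~(\ref{bound1}). Between $10^{22}$ and $10^{15}$ g this improves the earlier limit
by four to nine orders of magnitude. Antistars survive, but in the dark ages they
move slowly through dense gas and obey eq.~(\ref{bound2}). Between 1 and
$10M_\odot$ this improves the microlensing limit by a factor of 7 to 150, and the
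gamma-ray limit by a factor of 4000 to 300.

Under the assumptions of sec.~\ref{s-obj}, and with the published microlensing
limits, the possibility raised in ref.~\cite{lectures} that compact antimatter
outweighs the observed matter is excluded. Our analysis does not cover antiquark
nuggets or antimatter which fell into black holes. The evaporation bound would have to be
recalculated for bodies made mainly of heavy anti-elements, whose opacity is larger.

A small population of antistars is still allowed, and a search for it remains
worthwhile. The most room is left between the mass of the Earth and a few tenths of
the solar mass.

\begin{thebibliography}{99}
\bibitem{steigman} G. Steigman, Ann. Rev. Astron. Astrophys. {\bf 14} (1976) 339.
\bibitem{CdRG} A.G. Cohen, A. De R\'ujula, S.L. Glashow, Astrophys. J. {\bf 495} (1998) 539.
\bibitem{ad-js} A. Dolgov, J. Silk, Phys. Rev. D {\bf 47} (1993) 4244.
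\bibitem{cb-ad} C. Bambi, A.D. Dolgov, Nucl. Phys. B {\bf 784} (2007) 132, astro-ph/0702350.
\bibitem{ad-mk-nk} A.D. Dolgov, M. Kawasaki, N. Kevlishvili, Nucl. Phys. B {\bf 807} (2009) 229, arXiv:0806.2986.
\bibitem{lectures} A.D. Dolgov, {\it Baryogenesis and cosmological antimatter}, arXiv:0901.2100.
\bibitem{BDP} S.I. Blinnikov, A.D. Dolgov, K.A. Postnov, Phys. Rev. D {\bf 92} (2015) 023516, arXiv:1409.5736.
\bibitem{ad-26} A.D. Dolgov, {\it Antimatter in the universe and Milky Way}, arXiv:2608.10311.
\bibitem{JF} K. Jedamzik, G.M. Fuller, Astrophys. J. {\bf 423} (1994) 33, astro-ph/9312063.
\bibitem{CM} L.L. Cowie, C.F. McKee, Astrophys. J. {\bf 211} (1977) 135.
\bibitem{ROM} M. Ricotti, J.P. Ostriker, K.J. Mack, Astrophys. J. {\bf 680} (2008) 829.
\bibitem{AK} Y. Ali-Ha\"{\i}moud, M. Kamionkowski, Phys. Rev. D {\bf 95} (2017) 043534.
\bibitem{NC} P.D. Naselsky, L.-Y. Chiang, astro-ph/0312168.
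\bibitem{poulin} V. Poulin, P. Salati, I. Cholis, M. Kamionkowski, J. Silk, Phys. Rev. D {\bf 99} (2019) 023016, arXiv:1808.08961.
\bibitem{SSS} J.S. Sidhu, R.J. Scherrer, G. Starkman, {\it Antimatter as macroscopic dark matter}, arXiv:2006.01200.
\bibitem{CGL} L. Caloni, M. Gerbino, M. Lattanzi, arXiv:2105.13932.
\bibitem{planck} Planck Collaboration, Astron. Astrophys. {\bf 641} (2020) A6.
\bibitem{DTB} S. Dupourqu\'e, L. Tibaldo, P. von Ballmoos, Phys. Rev. D {\bf 103} (2021) 083016, arXiv:2103.10073.
\bibitem{ogle-hc} P. Mr\'oz et al., Astrophys. J. Lett. {\bf 976} (2024) L19, arXiv:2410.06251.
\bibitem{ogle} P. Mr\'oz et al., Nature {\bf 632} (2024) 749, arXiv:2403.02386.
\bibitem{hsc} H. Niikura et al., Nature Astron. {\bf 3} (2019) 524.
\bibitem{helium} P. Loubeyre et al., Phys. Rev. Lett. {\bf 71} (1993) 2272.
\bibitem{PS} G. P\'olya, G. Szeg\H{o}, {\it Isoperimetric Inequalities in Mathematical Physics}, Princeton University Press, 1951.
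\bibitem{firas} D.J. Fixsen et al., Astrophys. J. {\bf 473} (1996) 576.
\bibitem{KS} H. Kurki-Suonio, E. Sihvola, Phys. Rev. Lett. {\bf 84} (2000) 3756, astro-ph/9912473.
\bibitem{ruffert} M. Ruffert, D. Arnett, Astrophys. J. {\bf 427} (1994) 351;
M.R. Krumholz, C.F. McKee, R.I. Klein, Astrophys. J. {\bf 638} (2006) 369.
\bibitem{TH} D. Tseliakhovich, C. Hirata, Phys. Rev. D {\bf 82} (2010) 083520.
\bibitem{slatyer} T.R. Slatyer, Phys. Rev. D {\bf 93} (2016) 023527, arXiv:1506.03811.
\bibitem{carr} B. Carr, M. Raidal, T. Tenkanen, V. Vaskonen, H. Veerm\"ae, Phys. Rev. D {\bf 96} (2017) 023514.
\bibitem{MBP} D. Morales-Zapien, L. Brown, S. Profumo, arXiv:2610.30510.
\end{thebibliography}

\end{document}
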